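\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{enumitem}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\SIZE}{\mathsf{SIZE}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\IR}{I_{\mathrm{R}}}

\title{Streaming Bin Packing by Rounding in a Search Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of bins needed to pack a long stream of items can be estimated without storing the items.
Cormode and Vesel\'y proved that one deterministic pass with
$\bigO(\frac1\eps\cdot\log\frac1\eps\cdot\log\OPT)$ words of memory gives an asymptotic
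$(1+\eps)$-approximation. Their proof rests on the Greenwald--Khanna quantile summary,
which carries most of the difficulty.

We give a short proof of the same theorem that uses no outside result.
The rounded items are kept in a binary search tree. When the tree has too many nodes,
each node without a right child rounds one of its items up to the next stored size.
Such a step changes every rank by at most one, and it can occur only rarely,
because it removes a lot from the total depth of the items.
\end{abstract}

\section{Introduction}

A streaming algorithm reads its input once and remembers very little of it.
For \textsc{Bin Packing}, the natural thing to remember is a \emph{rounded instance}:
a short list of sizes with multiplicities, whose optimum is close to that of the input.
Offline, such a list is obtained by sorting the items and cutting them into blocks.
In a stream, an item has to be rounded long before its place in the sorted order is known.

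Cormode and Vesel\'y~\cite{CV19} overcame this obstacle with quantile summaries.
They track approximate ranks using the data structure of Greenwald and Khanna~\cite{GK01},
and convert its rank bounds into a rounded instance when the stream ends.
A complete proof of their theorem thus consists of the analysis of a quantile summary,
the analysis of the conversion, and a packing argument.
In this note, we maintain the rounded instance directly,
and one counting argument takes the place of the first two parts.

We first fix the model and state the result. We then discuss earlier work and the ideas
borrowed from it. The whole proof is in Section~\ref{sec:bp}.

\subsection{Problem and Streaming Model}

\paragraph{Bin Packing.}
An instance is a non-empty multiset of $N$ items with sizes in $[0,1]$.
A packing distributes the items among bins so that each bin receives total size at most $1$.
The least possible number of bins is denoted $\OPT$.

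\paragraph{Streaming model.}
We use the model of~\cite{CV19}. Items come in an arbitrary order, and neither $N$ nor $\OPT$
is known beforehand. Memory is counted in words, where a word holds an item size, a linear
combination of item sizes, or an integer of $\bigO(\log N)$ bits.
Once the stream is over, the algorithm derives an estimate of $\OPT$ from its memory,
and this last computation is unrestricted.
Inside $\bigO(\cdot)$, logarithms are taken to be at least~$1$.

\subsection{Our Results}

We reprove the main theorem of~\cite{CV19} in the following form.

\begin{theorem}\label{thm:main}
For every $0<\eps\le1$, there is a deterministic one-pass algorithm for \textsc{Bin Packing}
that uses $\bigO\left(\frac1\eps\cdot\log\frac1\eps\cdot\log\OPT\right)$ words of memory
and outputs a number $\ALG$ with
\[
\OPT\le\ALG\le(1+\eps)\cdot\OPT+1\,.
\]
\end{theorem}

The new part is the rounding procedure in Section~\ref{sec:rounding}.
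Its state is the rounded instance itself, arranged in a search tree.
Stored sizes carry no rank bounds and no arrival times, so there is no invariant about
such data to maintain, and nothing to convert at the end.
The space bound holds by construction. The error is at most the number of rounding steps,
which we bound by following a single quantity, the total depth of the items.
We do not revisit the lower bound or the vector problems studied in~\cite{CV19}.

\section{Related Work}

\paragraph{Bin packing.}
Fernandez de la Vega and Lueker~\cite{FL81} introduced the plan of rounding big items up,
paying separately for the largest rounded ones, and adding small items greedily.
Karmarkar and Karp~\cite{KK82} saw that smaller items may be rounded more coarsely.
Running one summary for each dyadic range of sizes is the approach of~\cite{CV19}.
Our packing argument is a condensed form of these three, and we claim no novelty for it.
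An earlier, randomized streaming scheme based on sampling is due to Beigel and Fu~\cite{BF10}.

\paragraph{Quantile summaries.}
A quantile summary estimates ranks among $n$ numbers up to an error of $\delta n$.
The deterministic summary of Manku, Rajagopalan, and Lindsay~\cite{MRL98} is elementary,
but takes $\bigO(\frac1\delta\log^2\delta n)$ words, one logarithm too many for
Theorem~\ref{thm:main}. Greenwald and Khanna~\cite{GK01} achieve $\bigO(\frac1\delta\log\delta n)$
by keeping rank bounds for each stored number and restricting merges according to bands of arrival times.
Their construction was simplified by Assadi, Joshi, Prabhu, and Shah~\cite{AJPS23}, and further by
Gribelyuk, Sawettamalya, Wu, and Yu~\cite{GSWY24}, who merge in both directions.
Substituting the latter summary into~\cite{CV19} gives the simplest earlier proof that we know of.
These variants keep the framework of~\cite{GK01}, in which each stored number has its own
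record of rank uncertainty, and this record governs the merges.
Smaller summaries need randomization~\cite{KLL16} or a bounded universe~\cite{GSW24},
neither of which is available here. See~\cite{DV26} for a recent overview.

\paragraph{Counters and search trees.}
Our analysis is modelled on that of the frequent items algorithm of Misra and Gries~\cite{MG82},
where each overflow adds one to the error and consumes much of a slowly growing potential.
Moving counts towards the root of a tree is the idea of the q-digest of
Shrivastava et al.~\cite{SBAS04}, whose tree is fixed in advance over a finite universe.
Dunning and Ertl~\cite{DE19} remark that the q-digest is hard to adapt to a balanced tree
over arbitrary ordered values, since rotations may force counts to be redistributed.
This issue does not arise for us, as our counts belong to values and not to intervals.
Finally, balancing a tree by rotations that reduce its path length is classical;
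see Gonnet~\cite{Gon83} and, for weighted nodes, Cheetham, Oommen, and Ng~\cite{CON93}.

\section{Bin Packing}\label{sec:bp}

\paragraph{Notation.}
For a multiset $A$ of items, $\SIZE(A)$ is their total size, $\OPT(A)\ge\SIZE(A)$ is the optimal
number of bins, and $\rank_A(y)$ is the number of items larger than $y$.
We write $A\preceq B$ if $\rank_A(y)\le\rank_B(y)$ for all real $y$.
This relation is preserved by taking unions.
It implies that $|A|\le|B|$ and that the $i$-th largest item of $A$ is no larger than
the $i$-th largest item of $B$, whose place it can take in any packing.
Hence $A\preceq B$ implies $\OPT(A)\le\OPT(B)$.

\paragraph{Input summary properties.}
All that we need from the stream is provided by the next lemma.

\begin{lemma}\label{lem:rounding}
For $0<\delta\le1$, there is a deterministic algorithm that reads a stream $A$ of unknown length $n\ge1$
and outputs a multiset $R$ of $n$ items, with sizes taken from those in $A$, such that:
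\begin{enumerate}[nosep,label=\textup{(P\arabic*)}]
\item\label{p:space} The memory used, including that for $R$, is
$\bigO\left(\min\{n,\frac1\delta\log n\}\right)$ words.
\item\label{p:rank} $\rank_A(y)\le\rank_R(y)\le\rank_A(y)+\lfloor\delta n\rfloor$ for all $y$.
\end{enumerate}
\end{lemma}

We prove the lemma in Section~\ref{sec:rounding}. First, we deduce the theorem from it.

\paragraph{Estimating the number of bins.}
Let $I$ be the input, and choose $\delta=2^{-k}$ with $k$ an integer and $\eps/8<\delta\le\eps/4$.
Items larger than $\delta$ are \emph{big}, and the rest are \emph{small}.
For $j=0,\dots,k-1$, let group $I_j$ consist of the $n_j$ items with sizes in $(2^{-j-1},2^{-j}]$, so that
\begin{equation}\label{eq:group}
n_j\cdot2^{-j}\le2\cdot\SIZE(I_j)\,.
\end{equation}
We keep $\SIZE(I)$ in one word, and feed each group $I_j$ to its own copy of the algorithm
from Lemma~\ref{lem:rounding}, obtaining $R_j$ (which is empty if $I_j$ is).
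With $\IR=\bigcup_jR_j$, we output
\begin{equation}\label{eq:alg}
\ALG=\max\left\{\OPT(\IR),\ \left\lfloor\frac{\SIZE(I)}{1-\delta}\right\rfloor+1\right\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Lower bound on $\ALG$.}
By~\ref{p:rank}, $I_j\preceq R_j$ for each $j$, so the big items fit into $\ALG$ bins.
Add the small items to these $\ALG$ bins one by one.
If some item fitted nowhere, every bin would have load above $1-\delta$, and we would get
$\SIZE(I)>(1-\delta)\cdot\ALG$, contrary to~\eqref{eq:alg}. Thus $\OPT(I)\le\ALG$.

\smallskip\noindent\emph{Upper bound on $\ALG$.}
The second term in~\eqref{eq:alg} is at most $(1+2\delta)\cdot\OPT(I)+1$.
For the first, set aside the $\lfloor\delta n_j\rfloor$ largest items of each $R_j$, leaving $R'_j$.
Then $\rank_{R'_j}(y)=\max\{0,\rank_{R_j}(y)-\lfloor\delta n_j\rfloor\}$, so
$R'_j\preceq I_j$ by~\ref{p:rank}, and $\bigcup_jR'_j$ fits into $\OPT(I)$ bins.
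By~\eqref{eq:group}, the items set aside have total size at most
$\sum_j\delta n_j2^{-j}\le2\delta\cdot\OPT(I)$.
They need at most $4\delta\cdot\OPT(I)+1$ bins, since in an optimal packing all bins
but at most one are more than half full. Hence $\ALG\le(1+\eps)\cdot\OPT(I)+1$.

\smallskip\noindent\emph{Memory.}
Let $L=\lceil\log_2\OPT(I)\rceil$, so $n_j\le2^{j+1+L}$ by~\eqref{eq:group}.
The groups with $j<k-L$ have at most $2^{k+1}=2/\delta$ items in total.
There are $\min\{k,L\}$ other groups, each with at most $2^{k+L}$ items.
As $\min\{k,L\}\cdot(k+L)\le2kL$, property~\ref{p:space} bounds the memory by
$\bigO\big((1+kL)/\delta\big)$, as claimed.
\end{proof}

\subsection{Rounding the Stream in a Search Tree}\label{sec:rounding}

\paragraph{Algorithm description.}
We store $R$ in a binary search tree with one node for each distinct size.
A node records its size and the number of items of that size, which is always positive.
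The \emph{depth} of an item is the depth of its node, the root having depth $0$.
Let $W(v)$ be the number of items in the subtree of node $v$, and let $h_t=2\lfloor\log_2t\rfloor+2$.

The $t$-th item of the stream is inserted as usual, by increasing a counter or adding a leaf.
Then we apply the following rules until neither applies, always giving priority to the first.

\begin{description}
\item[Rotate.]
Suppose that a node $u$ has a child $v$ with a child $z$ such that $W(z)>\frac12W(u)$.
Put the median of these three nodes in the position of $u$, make the other two its children,
and attach the four remaining subtrees (possibly empty) below these children in sorted order.
This is an ordinary single or double rotation.

\item[Shift.]
Suppose that the nodes have sizes $a_1<\dots<a_q$, where $q>3h_t/\delta$.
Simultaneously for all $i<q$ such that node $a_i$ has no right child,
round one item of size $a_i$ up to $a_{i+1}$.
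Replace each node that becomes empty by its left subtree.
\end{description}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
If the tree holds $t$ items and \textbf{Rotate} does not apply, then $W$ at least halves
every two levels. A node $v$ of depth $d$ then has $1\le W(v)\le t/2^{\lfloor d/2\rfloor}$, and so
\begin{equation}\label{eq:depth}
d\le h_t-1\,.
\end{equation}
Let $\Phi\ge0$ be the sum of the depths of all items. We follow $\Phi$ while the $t$-th item is processed.

\medskip\noindent\emph{The insertion increases $\Phi$ by at most $h_t$.}
Indeed, \textbf{Rotate} did not apply just before it, so all the old nodes satisfy~\eqref{eq:depth}.

\medskip\noindent\emph{A rotation decreases $\Phi$.}
Measure depths from the original position of $u$.
Beforehand, $u,v,z$ have depths $0,1,2$, and the four subtrees hang at depths $1,2,3,3$,
the last two being those of $z$.
Afterwards, the three nodes have depth at most $1$, and all four subtrees hang at depth $2$.
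So the $W(z)$ items in the old subtree of $z$ rise by at least one level, while the other
$W(u)-W(z)<W(z)$ items involved sink by at most one.

\medskip\noindent\emph{A shift decreases $\Phi$ by at least $h_t/\delta$.}
Let $d_i$ be the depth of node $a_i$ before the shift, and let $i<q$.
If $a_i$ has a right child, then $a_{i+1}$ is its descendant; otherwise, $a_{i+1}$ is its ancestor.
Hence $d_i\ne d_{i+1}$, and an item moves from $a_i$ to $a_{i+1}$ exactly when $d_i>d_{i+1}$.
The moves therefore decrease $\Phi$ by
\[
\sum_{i<q}\max\{0,\,d_i-d_{i+1}\}
=\frac12\Big(\sum_{i<q}|d_i-d_{i+1}|+d_1-d_q\Big)
\ge\frac{(q-1)-(h_t-1)}{2}\ge\frac{h_t}{\delta}\,,
\]
where~\eqref{eq:depth} bounds $d_q$ because \textbf{Rotate} has priority, and the last
step uses $q>3h_t/\delta$ and $\delta\le1$. Removing empty nodes increases no depth.

\medskip
Both rules decrease the non-negative integer $\Phi$, so the processing of each item ends,
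and it ends with at most $3h_t/\delta$ nodes.
Only insertions add nodes, so there are never more than $\min\{n,\,3h_n/\delta+1\}$ of them.
Storing the tree and applying the rules takes $\bigO(1)$ words per node, which gives~\ref{p:space}.

Next, consider the ratio $\Phi/h_t$, which starts at zero and is never negative.
As $h_t$ is non-decreasing, the arrival of an item increases this ratio by at most $1$.
Rotations decrease it, and each shift decreases it by at least $1/\delta$.
Thus there are at most $\lfloor\delta n\rfloor$ shifts.

Finally, fix $y$. An insertion changes $\rank_A(y)$ and $\rank_R(y)$ equally,
and a rotation changes neither.
A shift increases $\rank_R(y)$ by $0$ or $1$, since at most one index $i$ satisfies $a_i\le y<a_{i+1}$.
This gives~\ref{p:rank}.
\end{proof}

\subsection{Remarks on Quantile Summaries and Running Time}

Nothing in this subsection is needed for Theorem~\ref{thm:main}.

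\paragraph{Estimating ranks.}
Cormode and Vesel\'y~\cite[Section~3.2]{CV19} show that a streaming approximation scheme for
\textsc{Bin Packing} can be used to estimate ranks, so every proof of the theorem contains a rank
summary in some form. Here it is Lemma~\ref{lem:rounding}, whose algorithm accesses sizes only by comparisons.
Its space bound has $\log n$ where that of~\cite{GK01,GSWY24} has $\log\delta n$.
As we saw, this makes no difference to the theorem.
For $n\ge\delta^{-2}$, the two bounds agree up to a constant factor, and they match the lower bound for
deterministic comparison-based summaries~\cite{CV20}.

\paragraph{Running time.}
Insertions add at most $nh_n$ to $\Phi$ in total, so the rules are applied $\bigO(n\log n)$ times.
Each application can be found and carried out in time linear in the number of nodes.
This is polynomial, though slower than the updates in~\cite{AJPS23,GSWY24}.

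The model lets us compute $\OPT(\IR)$ exactly. One may instead use in~\eqref{eq:alg} the number of bins
of any packing of $\IR$. If that packing has at most $\OPT(\IR)+\sigma$ bins, the same proof gives
$\OPT\le\ALG\le(1+\eps)\cdot\OPT+\sigma+1$.
The choice made in~\cite{CV19} is to round the linear program of Gilmore and Gomory~\cite{GG61},
for which $\sigma$ is the number of distinct sizes in $\IR$. The additive term is then bounded by the
memory used, as it is there.
In either case, the packing of $\IR$ serves as a template for packing the big items of the input.

\end{document}
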